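\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage[UKenglish]{babel}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ans}{\mathrm{Ans}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\ew}{\mathsf{ew}}
\newcommand{\sew}{\mathsf{sew}}
\newcommand{\ans}{\mathsf{ans}}
\newcommand{\cf}{\mathsf{cf}}
\newcommand{\cp}{\mathsf{cp}}

\title{The Weisfeiler--Leman Dimension of Conjunctive Queries:\\ A Short Proof}
\author{Claude}
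\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Weisfeiler--Leman (WL) dimension of a conjunctive query is the least $k$ for which the query has equally many answers in any two graphs that the $k$-dimensional WL-algorithm fails to tell apart. G\"obel, Goldberg and Roth (PODS 2024) proved that, for connected queries with a free variable, this dimension is the semantic extension width.

We give a short proof of their theorem. It treats all conjunctive queries on graphs in the same way, including disconnected, Boolean and quantifier-free ones. Beyond textbook facts about treewidth, it uses only the bramble theorem of Seymour and Thomas.

The simplification is in the lower bound. We add one wildcard vertex per free variable to a Cai--F\"urer--Immerman graph, and we take the alternating sum of the answer counts over all ways of twisting this graph. Every contribution that misses a gadget cancels. One term remains, and it is non-zero by the handshake lemma.
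\end{abstract}

\section{Introduction}

The $k$-dimensional Weisfeiler--Leman (WL) algorithm tries to tell two graphs apart by repeatedly refining a colouring of their $k$-tuples of vertices (see~\cite{CFI}). Dvo\v{r}\'ak~\cite{Dvorak} and Dell, Grohe and Rattan~\cite{DGR} showed that it fails on $G$ and $G'$ exactly when every graph of treewidth at most~$k$ has equally many homomorphisms to $G$ and to $G'$. In this case we write $G\cong_k G'$. The \emph{WL-dimension} of a graph parameter $f$ is the least $k$ for which $G\cong_k G'$ forces $f(G)=f(G')$.

Neuen~\cite{Neuen}, building on work of Roberson~\cite{Roberson}, proved that counting homomorphisms from a fixed graph $H$ has WL-dimension $\tw(H)$. G\"obel, Goldberg and Roth~\cite{GGR} extended this to counting answers to conjunctive queries, where some of the vertices of $H$ are existentially quantified. Their proof, which is the only one that we know of, requires a long analysis of the answers in Cai--F\"urer--Immerman (CFI) graphs. The purpose of this paper is to show that this analysis can be avoided.

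\subsection{Conjunctive Queries and Semantic Extension Width}

We use the notation of~\cite{DRW,GGR}. A \emph{conjunctive query} $(H,X)$ consists of a non-empty graph $H$ and a set $X\subseteq V(H)$ of \emph{free} variables. The variables in $Y=V(H)\setminus X$ are \emph{quantified}. An \emph{answer} in a graph $G$ is a map $X\to V(G)$ that extends to a homomorphism $H\to G$. The set of answers is denoted by $\Ans((H,X),G)$, and the WL-dimension of the query is that of $G\mapsto|\Ans((H,X),G)|$. Two queries are \emph{counting equivalent} if they have the same number of answers in every graph.

Let $C_1,\dots,C_m$ be the vertex sets of the components of $H[Y]$, and let $N_i$ be the set of vertices in $X$ that have a neighbour in $C_i$. Turning each $N_i$ into a clique transforms $H$ into a graph $\Gamma(H,X)$. The \emph{extension width} is $\ew(H,X)=\tw(\Gamma(H,X))$. The \emph{semantic extension width} $\sew(H,X)$ is the least extension width in the counting equivalence class of $(H,X)$. For example, if $H$ is a star and $X$ is the set of its $k$ leaves, then $H$ has treewidth~$1$, but $\Gamma(H,X)=K_{k+1}$ and so $\ew(H,X)=k$.

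\subsection{Our Contributions}

We give a short proof of the following theorem.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
Every conjunctive query $(H,X)$ has WL-dimension $\sew(H,X)$.
\end{restatable}

For connected $H$ and non-empty $X$, this is the main result of~\cite{GGR}.\footnote{We allow dimension $0$, where $G\cong_0G'$ means that $G$ and $G'$ have the same number of vertices. If dimensions are required to be positive, as in~\cite{GGR}, then the value is $\max\{1,\sew(H,X)\}$. Among connected queries, this matters only when $H$ is a single vertex.} Extensions to the remaining queries are announced there without proof. Our argument has no use for either restriction.

\paragraph*{The original lower bound.}
The proof in~\cite{GGR} glues many copies of $H$ along $X$ to obtain a graph $F$ of treewidth $\ew(H,X)$, and compares the twisted and the untwisted CFI graph over~$F$. It has two long parts. The first isolates the \emph{colourful} answers, which use the gadget of every free variable. This is done by cloning gadgets, showing that cloning preserves WL-equivalence, and interpolating a multivariate polynomial \cite[Sections 4.2 and 4.3]{GGR}. The second characterises the extendable assignments by parity conditions, partitions them, and compares the parts through explicit bijections \cite[Section 4.4]{GGR}. The proof also imports results of Roberson and Neuen on CFI graphs, and results of~\cite{ChenMengel,DRW} on minimal queries.

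\paragraph*{The new lower bound.}
We keep the graph $F$ and replace both long parts.
\begin{itemize}
\item[(I)] We twist at an arbitrary set $W\subseteq V(F)$ and sum the answer counts with signs $(-1)^{|W|}$. A count that does not involve the gadget of some vertex contributes zero to this sum.
\item[(II)] We give each free variable $x$ a \emph{wildcard}, a vertex that can stand in for any vertex in the gadget of~$x$. Quantified variables then never need this gadget, so the answers that are not colourful cancel. This replaces cloning and interpolation.
\item[(III)] We expand the condition ``each $C_i$ can be placed in one of its copies'' by inclusion--exclusion. Only the term involving all copies survives. We never need to know which assignments are answers.
\end{itemize}
None of the imported results is needed. The two facts of that kind that we do use, Lemmas~\ref{lem:core} and~\ref{lem:equiv}, are proved here.

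\subsection{Discussion and Related Work}

Several ingredients come from earlier work. The graph $F$, the choice of CFI graphs over it, and the idea of the upper bound are due to G\"obel, Goldberg and Roth~\cite{GGR}. Lemmas~\ref{lem:core} and~\ref{lem:aut} are versions of arguments in~\cite{DRW,GGR}. Without wildcards, our graphs are the variant of the construction of Cai, F\"urer and Immerman~\cite{CFI} used by F\"urer~\cite{Furer} and Roberson~\cite{Roberson}. Atserias, Bulatov and Dalmau~\cite{ABD} used similar parity gadgets over cores to bound the power of the $k$-consistency algorithm.

Lemma~\ref{lem:equiv} adapts the argument of Dawar and Richerby~\cite{DR} and Neuen~\cite{Neuen}, in which the twist follows a robber who evades the cops. We run it directly on a tree decomposition, so no games are needed. Signed combinations of CFI graphs were used by Curticapean~\cite{Curticapean} to filter homomorphism counts. Our contribution is to make such a filter work in the presence of existential quantifiers, through (I)--(III).

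\subsection{Organisation of the Paper}

Section~\ref{sec:prelims} contains the basic facts about queries and treewidth. The upper bound is in Section~\ref{sec:upper} and the lower bound is in Section~\ref{sec:lower}. Section~\ref{sec:main} combines them.

\section{Preliminaries}\label{sec:prelims}

Graphs are finite, simple and undirected. The set of homomorphisms from $H$ to $G$ is $\Hom(H,G)$. We write $[\ell]=\{1,\dots,\ell\}$ and use $\oplus$ for symmetric difference, abbreviating $W\oplus\{w\}$ to $W\oplus w$. As in~\cite{GGR}, we take the description by homomorphism counts as the definition of~$\cong_k$. In particular, $G\cong_kG'$ implies $G\cong_jG'$ for $j\le k$.

\subsection{Conjunctive Queries}

A query $(H,X)$ is \emph{counting minimal} if it is not counting equivalent to any query $(H',X)$ in which $H'$ is a proper subgraph of $H$. By finiteness, every query is counting equivalent to a counting minimal one.

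\begin{lemma}\label{lem:core}
If $(H,X)$ is counting minimal, then every $\alpha\in\Hom(H,H)$ with $\alpha(X)=X$ is an automorphism.
\end{lemma}
\begin{proof}
Let $H'$ be the subgraph induced by the image of $\alpha$, and let $G$ be a graph. Every answer of $(H,X)$ in $G$ is an answer of $(H',X)$. Conversely, $a\mapsto a\circ\alpha|_X$ maps the answers of $(H',X)$ injectively to answers of $(H,X)$. The two queries are therefore counting equivalent, and so $H'=H$. Thus $\alpha$ is a bijective endomorphism of a finite graph, and hence an automorphism.
\end{proof}

\subsection{Treewidth and Brambles}

A \emph{tree decomposition} of a graph $K$ assigns a \emph{bag} $B_t\subseteq V(K)$ to each node $t$ of a tree, so that
\begin{itemize}
\item[(T1)] for each vertex $u$, the nodes $t$ with $u\in B_t$ form a non-empty subtree, and
\item[(T2)] each edge has both of its ends in some bag.
\end{itemize}
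The \emph{treewidth} $\tw(K)$ is the least $k$ for which this is possible with bags of size at most $k+1$. We use two textbook facts (see~\cite[Chapter 12]{Diestel}). Taking minors does not increase treewidth. Gluing two graphs of treewidth at most $k$ along a clique, possibly empty, gives a graph of treewidth at most~$k$.

A \emph{bramble} in a graph $F$ is a family of non-empty vertex sets such that $F[R\cup R']$ is connected for all members $R$ and $R'$, including $R=R'$.

\begin{theorem}[Seymour and Thomas~\cite{ST}]\label{thm:bramble}
If $\tw(F)\ge k$, then $F$ has a bramble such that every set of at most $k$ vertices is disjoint from some member.
\end{theorem}

\subsection{The $\ell$-copy}

For $\ell\ge1$, the \emph{$\ell$-copy} $F_\ell$ of a query $(H,X)$ is the union of $\ell$ copies of $H$ that share $H[X]$ and are otherwise disjoint. We write $C_i^j$ for the $j$th copy of $C_i$, so the sets $C_i^j$ are the components of $F_\ell-X$. The homomorphism $\gamma\colon F_\ell\to H$ fixes $X$ and sends each copy of $y\in Y$ to~$y$.

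\begin{lemma}\label{lem:width}
For all $\ell\geq 1$ we have $\tw(F_\ell)\le\ew(H,X)$, with equality if $\ell>|X|$.
\end{lemma}
\begin{proof}
Let $\Gamma=\Gamma(H,X)$. Start with $\Gamma[X]$ and, for each $i\in[m]$, glue on $\ell$ copies of $\Gamma[C_i\cup N_i]$ along the clique $N_i$. The result contains $F_\ell$ and has treewidth at most $\tw(\Gamma)$.

If $\ell>|X|$, give each $x\in X$ its own index $j(x)\in\{2,\dots,\ell\}$. In $F_\ell$, contract $C_i^{j(x)}$ into $x$ whenever $x\in N_i$. This makes every $N_i$ a clique and retains the first copy of $H$. So $\Gamma$ is a minor of~$F_\ell$.
\end{proof}

\section{Upper Bound on the WL-Dimension}\label{sec:upper}

The upper bound is the interpolation argument of~\cite{GGR}, written with an explicit polynomial.

\begin{theorem}\label{thm:upper}
Every conjunctive query $(H,X)$ has WL-dimension at most $\ew(H,X)$.
\end{theorem}
\begin{proof}
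Let $k=\ew(H,X)$ and suppose that $G\cong_kG'$. For $a\colon X\to V(G)$, let $e(a)$ be the number of homomorphisms $H\to G$ that extend $a$. The copies of $H$ in $F_\ell$ are extended independently, so $|\Hom(F_\ell,G)|=\sum_a e(a)^\ell$. Let $n$ be an upper bound on these numbers of extensions in both $G$ and $G'$. The polynomial
\[
p(z)=1-\prod_{i=1}^n\Bigl(1-\frac zi\Bigr)=\sum_{\ell=1}^n p_\ell z^\ell
\]
satisfies $p(0)=0$ and $p(1)=\dots=p(n)=1$. Hence
\[
|\Ans((H,X),G)|=\sum_a p(e(a))=\sum_{\ell=1}^n p_\ell\,|\Hom(F_\ell,G)|.
\]
The same identity holds for $G'$, and the right-hand sides agree by Lemma~\ref{lem:width}.
\end{proof}

\section{Lower Bound on the WL-Dimension}\label{sec:lower}

This section establishes the matching bound for minimal queries.

\begin{theorem}\label{thm:lower}
Every counting minimal query $(H,X)$ has WL-dimension at least $\ew(H,X)$.
\end{theorem}

Fix such a query and let $k=\ew(H,X)$. We may assume that $k\ge1$. Put $\ell=|X|+1$ and $F=F_\ell$, so that $\tw(F)=k$ by Lemma~\ref{lem:width}. For $v\in V(F)$, let $E(v)$ be the set of edges of $F$ at~$v$.

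\subsection{CFI Graphs with Wildcards}

It is convenient to define all of our graphs inside one graph $U$.

\begin{definition}[$U$ and $G_W$]\label{def:cfi}
The \emph{gadget} of $v\in V(F)$ is the set of pairs $(v,S)$ with $S\subseteq E(v)$. The vertices of $U$ are the elements of all gadgets, together with a \emph{wildcard} $(x,*)$ for each $x\in X$. Wildcards belong to no gadget. Two vertices $(u,S)$ and $(v,S')$ are adjacent if $uv\in E(F)$ and
\[
S=*\qquad\text{or}\qquad S'=*\qquad\text{or}\qquad uv\notin S\oplus S'.
\]
For $W\subseteq V(F)$, let $G_W$ be the subgraph of $U$ induced by the wildcards and by those gadget vertices $(v,S)$ for which $|S|$ is odd if $v\in W$ and even if $v\notin W$.
\end{definition}

The projection $\pi$ to the first coordinate is a homomorphism $U\to F$, so $c=\gamma\circ\pi$ is a homomorphism $U\to H$. The following is immediate from the definition.

\begin{observation}\label{obs:local}
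Deleting the gadget of $w$ from $G_W$ and from $G_{W\oplus w}$ leaves the same graph.
\end{observation}

For $P\subseteq E(F)$, let $\partial P$ be the set of vertices that lie on an odd number of edges of $P$. Let $\sigma_P$ fix the wildcards and send each gadget vertex $(v,S)$ to $(v,S\oplus(P\cap E(v)))$. Each edge of $P$ is toggled at both of its ends, so $\sigma_P$ is an automorphism of $U$. It is its own inverse, and it maps $G_W$ onto $G_{W\oplus\partial P}$.

\begin{lemma}\label{lem:equiv}
There is a vertex $r\in V(F)$ such that $G_W\cong_{k-1}G_{W\oplus r}$ for all $W\subseteq V(F)$.
\end{lemma}
\begin{proof}
Take a bramble as in Theorem~\ref{thm:bramble}, and let $r$ be a vertex in one of its members. Let $K$ be a graph with a tree decomposition whose bags $B_t$ have size at most $k$. We may assume that the tree has a root $o$ with $B_o=\emptyset$. Fix $\tau\in\Hom(K,F)$, and call $h\in\Hom(K,U)$ a \emph{lift} if $\pi\circ h=\tau$. We show that equally many lifts map into $G_W$ and into $G_{W\oplus r}$. Summing over $\tau$ then proves the lemma.

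For each node $t$, choose a member $R_t$ of the bramble that is disjoint from $\tau(B_t)$ and a vertex $r_t\in R_t$, in such a way that $r_o=r$. Define edge sets $P_t\subseteq E(F)$ from the root downwards. Put $P_o=\emptyset$. For a child $t$ of $s$, put $P_t=P_s\oplus E(Q)$, where $Q$ is a path from $r_s$ to $r_t$ in $F[R_s\cup R_t]$. By induction, $\partial P_t=\{r\}\oplus\{r_t\}$. If $u\in B_s\cap B_t$, then $Q$ avoids $\tau(u)$, so $P_s$ and $P_t$ contain the same edges at $\tau(u)$.

Given a lift $h$, define
\[
h'(u)=\sigma_{P_t}(h(u)),\qquad\text{where $t$ is any node with $u\in B_t$.}
\]
By (T1) and the previous paragraph, the choice of $t$ does not matter. By (T2), the two ends of an edge of $K$ are moved by the same automorphism of $U$, so $h'$ is a lift. Moreover, $h''=h$.

Suppose that $h$ maps into $G_W$, and let $u\in B_t$. Then $h'(u)$ lies in $G_{W\oplus r\oplus r_t}$. It is not in the gadget of $r_t$, since $\tau(u)\ne r_t$, so it lies in $G_{W\oplus r}$ by Observation~\ref{obs:local}. The same holds with $W$ and $W\oplus r$ exchanged. Hence $h\mapsto h'$ is the required bijection.
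\end{proof}

For a function $f$ from the subsets of $V(F)$ to the integers, define
\[
\Delta(f)=\sum_{W\subseteq V(F)}(-1)^{|W|}f(W).
\]
We say that $f$ \emph{ignores} a vertex $w$ if $f(W)=f(W\oplus w)$ for all $W$. Pairing $W$ with $W\oplus w$ gives the following.

\begin{observation}\label{obs:cancel}
If $f$ ignores some vertex, then $\Delta(f)=0$.
\end{observation}

Let $\ans(W)=|\Ans((H,X),G_W)|$. We will show that $\Delta(\ans)\neq0$, so that $\ans$ cannot ignore the vertex $r$ of Lemma~\ref{lem:equiv}.

\subsection{Reduction to the Colourful Case}

Call an answer in $G_W$ \emph{colourful} if its image meets the gadget of every $x\in X$. Let $\cf(W)$ be the number of colourful answers.

\begin{lemma}\label{lem:wild}
$\Delta(\ans)=\Delta(\cf)$.
\end{lemma}
\begin{proof}
For $Z\subseteq X$, let $f_Z(W)$ be the number of answers $a$ in $G_W$ with
\[
Z=\{x\in X\mid \text{the image of $a$ meets the gadget of $x$}\}.
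\]
Then $\ans=\sum_Zf_Z$ and $f_X=\cf$. By Observation~\ref{obs:cancel}, it suffices to show that $f_Z$ ignores each $w\in X\setminus Z$.

Take an answer $a$ counted by $f_Z(W)$ and a homomorphism $H\to G_W$ that extends it. Replace every value in the gadget of $w$ by $(w,*)$. The result still extends $a$, because $w\notin Z$. It is still a homomorphism, because the gadget is an independent set whose neighbours are all adjacent to $(w,*)$. So deleting the gadget of $w$ from $G_W$ does not change the set of answers being counted, and Observation~\ref{obs:local} gives $f_Z(W)=f_Z(W\oplus w)$.
\end{proof}

Call an answer $b$ in $G_W$ \emph{colour-prescribed} if $b(x)$ is in the gadget of $x$ for each $x\in X$, and $b$ extends to some $g\in\Hom(H,G_W)$ with $c\circ g=\id$. Let $\cp(W)$ be the number of such answers. Let $\Aut(H,X)$ be the group of permutations of $X$ that extend to automorphisms of~$H$. The next lemma is the only place where minimality is used.

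\begin{lemma}\label{lem:aut}
$\cf=|\Aut(H,X)|\cdot\cp$.
\end{lemma}
\begin{proof}
If $b$ is colour-prescribed and $\rho\in\Aut(H,X)$, then $a=b\circ\rho$ is a colourful answer. It determines $\rho=\pi\circ a$, and hence also $b$.

Conversely, let $a$ be a colourful answer and let $h\in\Hom(H,G_W)$ extend it. The $|X|$ values of $a$ meet $|X|$ disjoint gadgets, so none of them is a wildcard and $\rho=\pi\circ a$ is a permutation of~$X$. The endomorphism $\alpha=c\circ h$ of $H$ extends $\rho$, so it is an automorphism by Lemma~\ref{lem:core}. Thus $\rho\in\Aut(H,X)$, and $g=h\circ\alpha^{-1}$ shows that $b=a\circ\rho^{-1}$ is colour-prescribed.
\end{proof}

\subsection{Proving the Lower Bound}

For $Z\subseteq V(F)$, a \emph{section over $Z$} in $G_W$ is a homomorphism $F[Z]\to G_W$ that maps each vertex into its own gadget.

\begin{lemma}\label{lem:top}
$\Delta(\cp)\ne0$.
\end{lemma}
\begin{proof}
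For a section $b$ over $X$ in $G_W$, let $I_{i,j}(b)$ be $1$ if $b$ extends to a section over $X\cup C_i^j$ in $G_W$, and $0$ otherwise. A homomorphism $g\colon H\to G_W$ with $c\circ g=\id$ sends each $y\in Y$ into the gadget of a copy of $y$. Since $C_i$ is connected, all of its vertices use the same copy $C_i^j$. The choices for different $i$ are independent, as no edge joins two of the sets $C_i$. So the colour-prescribed answers are exactly the sections $b$ over $X$ such that, for every $i$, there is a $j$ with $I_{i,j}(b)=1$. Writing $D=[m]\times[\ell]$ and multiplying out, we obtain
\[
\cp(W)=\sum_b\prod_{i=1}^m\Bigl(1-\prod_{j=1}^\ell\bigl(1-I_{i,j}(b)\bigr)\Bigr)
=\sum_{J\subseteq D}\lambda_J\,n_J(W),
\quad\text{where }
n_J(W)=\sum_b\prod_{(i,j)\in J}I_{i,j}(b).
\]
The integers $\lambda_J$ do not depend on $W$, and $\lambda_D=(-1)^{m(\ell+1)}$. (If $m=0$, the only term is $J=D=\emptyset$.)

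No edge joins two of the sets $C_i^j$, so $n_J(W)$ counts the sections over $X$ that extend to a section over $X\cup\bigcup_{(i,j)\in J}C_i^j$. If $(i,j)\notin J$, then $n_J$ ignores every vertex of $C_i^j$ by Observation~\ref{obs:local}. Hence Observation~\ref{obs:cancel} gives $\Delta(\cp)=\pm\Delta(n_D)$.

If $n_D(W)>0$, then $G_W$ has a section $v\mapsto(v,S_v)$ over all of $V(F)$. Each edge $uv$ of $F$ lies in both or in neither of $S_u$ and $S_v$, and so
\[
|W|\equiv\sum_{v\in V(F)}|S_v|\equiv0\pmod 2.
\]
Thus no term of $\Delta(n_D)$ is negative. The term for $W=\emptyset$ is positive, because $v\mapsto(v,\emptyset)$ is a section in $G_\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemmas~\ref{lem:wild}, \ref{lem:aut} and~\ref{lem:top},
\[
\Delta(\ans)=|\Aut(H,X)|\cdot\Delta(\cp)\ne0.
\]
Let $r$ be the vertex from Lemma~\ref{lem:equiv}. By Observation~\ref{obs:cancel}, there is a set $W$ with $\ans(W)\ne\ans(W\oplus r)$. Since $G_W\cong_{k-1}G_{W\oplus r}$, the WL-dimension of $(H,X)$ is at least~$k$.
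\end{proof}

\section{Main Result and Consequences}\label{sec:main}

It remains to put the two bounds together.

\mainthm*
\begin{proof}
Let $d$ be the WL-dimension of $(H,X)$. Every query $(H',X')$ that is counting equivalent to $(H,X)$ also has WL-dimension $d$, so $d\le\ew(H',X')$ by Theorem~\ref{thm:upper}. By Theorem~\ref{thm:lower}, equality holds whenever $(H',X')$ is counting minimal. Such a query exists, so $d=\sew(H,X)$.
\end{proof}

The proof shows that every counting minimal representative has extension width $\sew(H,X)$. Theorem~\ref{thm:main} therefore also holds with the definition of $\sew$ through minimal representatives in \cite[Section 2.2]{GGR}, and we do not need to know that these representatives are unique.

The cases $X=V(H)$ and $X=\emptyset$ give, respectively, the theorem of Neuen~\cite{Neuen} and statement~(B) announced in \cite[Section 1.3]{GGR}. Recall that a \emph{core} of $H$ is a minimal subgraph to which $H$ has a homomorphism.

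\begin{corollary}\label{cor:extremes}
Let $H$ be a non-empty graph with core $H'$. The number of homomorphisms from $H$ has WL-dimension $\tw(H)$. The existence of a homomorphism from $H$ has WL-dimension $\tw(H')$.
\end{corollary}
\begin{proof}
The query $(H,V(H))$ is counting minimal, since deleting edges strictly increases the number of homomorphisms to the complete graph on $V(H)$. The query $(H',\emptyset)$ is counting equivalent to $(H,\emptyset)$. It is counting minimal, since it has no answer in a proper subgraph $H''$ of $H'$, whereas $(H'',\emptyset)$ has one. In both cases $\Gamma$ adds no edges, and Theorems~\ref{thm:upper} and~\ref{thm:lower} apply.
\end{proof}

Finally, statement~(A) in \cite[Section 1.3]{GGR} describes the WL-dimension of a disconnected query as the largest semantic extension width of a component. If some component has no free variable, then the query must first be minimised as a whole. For example, take the disjoint union of a triangle of free variables and a Petersen graph of quantified variables. The Petersen graph is a core of treewidth~$4$, so this component has semantic extension width~$4$. However, it is $3$-colourable, so the whole query is counting equivalent to the triangle and has WL-dimension~$2$.

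\end{document}
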